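\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\fsl}{\mathfrak{sl}_2(\C)}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Complex Jacobi operators, logarithmic capacity, and the failure of Kotani's theorem}
\author{Claude}
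\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Kotani's theorem, a real ergodic potential is deterministic if its Lyapunov exponent vanishes on a set of energies of positive length. We show that this has no counterpart for complex potentials. Every finite set of complex numbers that does not lie on a horizontal line carries an ergodic potential of positive entropy whose transfer matrices are uniformly bounded on a disc of energies. On a horizontal line Kotani's theorem applies, so the condition is exact.

For Jacobi operators we find the obstruction that remains. The Lyapunov exponent of a family of positive entropy can vanish on any compact set whose logarithmic capacity is less than the geometric mean of the moduli of the off-diagonal coefficients, and on no compact set of larger capacity. Both constructions use an error-correcting substitution on the binary icosahedral group.
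\end{abstract}

\tableofcontents

\section{Ergodic Jacobi operators}

The object of this paper is the three-term recurrence with stationary coefficients. Let $\cA$ be a compact subset of $(\C\setminus\{0\})\times\C$. A sequence $\omega\in\cA^{\Z}$, $\omega_n=(a_n,b_n)$, defines the \emph{Jacobi operator}
\begin{equation}\label{jacobi}
(H_\omega u)(n)=a_n u(n+1)+b_n u(n)+a_{n-1}u(n-1)
\end{equation}
on $\ell^2(\Z)$. If $a_n\equiv1$, it is the \emph{Schr\"odinger operator} with potential $(b_n)$. For a solution of $H_\omega u=zu$, the vector $(u(n),a_{n-1}u(n-1))^T$ is advanced one step by the matrix
\begin{equation}\label{defB}
B(\omega_n;z)=\frac1{a_n}\begin{pmatrix} z-b_n&-1\\ a_n^2&0\end{pmatrix}\in\SL .
\end{equation}
An \emph{ergodic family} is a shift-invariant ergodic probability measure $\mu$ on $\cA^\Z$. Its \emph{Lyapunov exponent} and the zero set of this exponent are
\[
L(z)=\lim_{n\to\infty}\frac1n\int\log\|B(\omega_n;z)\cdots B(\omega_1;z)\|\,d\mu(\omega),\qquad Z(\mu)=\{z\in\C:\ L(z)=0\}.
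\]

For real coefficients $Z(\mu)\subset\R$, and the size of this set is tied to the randomness of $\mu$. Kotani \cite{Kotani84} discovered that if $Z(\mu)$ has positive length, then the family is \emph{deterministic}: the coefficients on a half-line determine all the others. His result concerned differential operators, and it was carried over to \eqref{jacobi} by Simon \cite{Simon83} and Minami \cite{Minami}. Kotani \cite{Kotani89} deduced that a potential with finitely many values is either periodic or has a set $Z(\mu)$ of zero length. Remling \cite{Remling} later found a version of these facts for individual operators. See \cite{Damanik} for a survey.

The proofs use the invariance of the upper half plane under real matrices. The group $\SL$ has no such invariant domain, which is a recognized obstacle to extending the theory (see the discussion in \cite{Xu}). It is natural to ask whether the conclusion survives nevertheless: \emph{must a complex family with a large set $Z(\mu)$ be deterministic, and which sets can $Z(\mu)$ contain?} As far as we know, these questions have been open.

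The two classical cases agree with the real theory. For periodic coefficients, $Z(\mu)$ is the preimage of $[-2,2]$ under a polynomial, so it consists of finitely many arcs. For independent coefficients, Furstenberg's criterion \cite{Furstenberg} for $L>0$ does not require real matrices. Complex quasi-periodic potentials have been studied since the work of Sarnak \cite{Sarnak}, but they are deterministic by definition. The closest earlier result known to us is due to Chandler-Wilde, Chonchaiya and Lindner \cite{CCL}; see also \cite{CD}. They found a sequence with $b_n=0$ and $a_n^2=\pm1$ for which the eigenvalue equation has a bounded solution at every point of the open unit disc. That sequence is generated by an explicit recursion, so it does not bear on determinism, and it is not of Schr\"odinger type.

Our purpose is to show that the answer to the first question is negative. A family of positive entropy is not deterministic, and we construct such families with uniformly bounded transfer matrices on open sets of energies. In Section \ref{sec:schr} this is done for Schr\"odinger operators whose potential takes two prescribed values with different imaginary parts, however close these values are. In Section \ref{sec:jacobi} we treat the second question for Jacobi operators. Put
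\[
\alpha(\mu)=\exp\int\log|a_0|\,d\mu .
\]
A compact set $K$ can be placed in $Z(\mu)$, with $\mu$ of positive entropy, if $\cp(K)<\alpha(\mu)$, and it cannot if $\cp(K)>\alpha(\mu)$. The statement resembles the theorem of Fekete and Szeg\H{o} \cite{FS} on algebraic integers. We do not determine the corresponding threshold within the class of Schr\"odinger operators; see Remark \ref{rem:open}.

Section \ref{sec:prelim} contains the notation and the capacity bound. The common core of the two constructions is developed in Sections \ref{sec:subst} and \ref{sec:main}.

\section{The zero set of the Lyapunov exponent}\label{sec:prelim}

\subsection{Words and transfer matrices}

For a word $w=w_1\cdots w_n$ in the alphabet $\cA$ we write
\[
M_w(z)=B(w_1;z)\cdots B(w_n;z),
\]
so that $M_{ww'}=M_wM_{w'}$. By a \emph{segment} of $\omega\in\cA^\Z$ we mean a word $\omega_n\omega_{n-1}\cdots\omega_j$, $j\le n$. Thus the transfer matrices of $H_\omega$ are the matrices of its segments. We use the operator norm, for which $\|M^{-1}\|=\|M\|$ on $\SL$.

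\begin{definition}
An ergodic family $\mu$ is \emph{bounded on} $K\subset\C$ if there is a constant $C$ such that $\|M_w(z)\|\le C$ for all $z\in K$ and all segments $w$ of all sequences in the support of $\mu$.
\end{definition}

In this case $K\subset Z(\mu)$, and for $z\in K$ all solutions of $H_\omega u=zu$ are bounded. Their truncations are approximate eigenvectors, so $K$ also lies in the spectrum of $H_\omega$.

\subsection{The capacity bound}

The following argument is standard in the real case (cf.\ \cite{Simon07}), and it does not use self-adjointness.

\begin{proposition}\label{prop:cap}
Every compact set $K\subset Z(\mu)$ satisfies $\cp(K)\le\alpha(\mu)$.
\end{proposition}

\begin{proof}
The function $L$ is non-negative. It is subharmonic, because along $n=2^k$ the defining sequence consists of subharmonic functions and decreases. For large $|z|$ the matrix \eqref{defB} preserves the cone $\{(x,y)^T:|y|\le|x|\}$. Both its norm and the factor by which it multiplies $|x|$ on this cone are $|z/a_n|\,(1+O(1/|z|))$. Hence
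\[
L(z)=\log|z|-\log\alpha(\mu)+o(1),\qquad z\to\infty .
\]
Assume $\cp(K)>0$, and let $g_K$ be the Green function of the unbounded component of $\C\setminus K$ with pole at infinity. The difference $L-g_K$ is subharmonic in this component and tends to $\log(\cp(K)/\alpha(\mu))$ at infinity. Its upper limit at each boundary point is at most $0$, since $L$ is upper semicontinuous and $g_K\ge0$. The maximum principle gives the claim.
\end{proof}

\section{A substitution on the icosahedral group}\label{sec:subst}

Let $\Gamma\subset \mathrm{SU}(2)$ be the binary icosahedral group, of order $120$, and write $\Ad(g)\varphi=g\varphi g^{-1}$. On $\fsl\cong\C^3$ the group acts by the rotations of the icosahedron. This representation is irreducible; in particular,
\begin{equation}\label{sumzero}
\sum_{\gamma\in\Gamma}\Ad(\gamma)=0 .
\end{equation}

Suppose that we have a matrix close to each element of $\Gamma$. We want to multiply these matrices, without using inverses and without knowing the errors, so as to approximate a conjugate of $\Gamma$ more closely.

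Several of the ideas needed for this are known. Approximate representations of a finite group can be improved by averaging; see Kazhdan \cite{Kazhdan}. In quantum control, first order errors are cancelled along Euler paths in a Cayley graph by Viola and Knill \cite{VK} and by Khodjasteh and Viola \cite{KV}, and cancelling sequences are nested by Khodjasteh and Lidar \cite{KL}. Bouland and Giurgica-Tiron \cite{BG} obtain accurate inverses from products of inaccurate Pauli matrices. Here we need the whole group to become accurate. Averaging would require a division by $120$, which a product cannot perform, and we replace it by the action of a conjugacy class with irrational character.

\begin{lemma}\label{lem:euler}
There exist an integer $q\ge2$, a real number $\lambda$ with $|1-120\lambda|\le1/4$, and for each $g\in\Gamma$ elements $h_1(g),\dots,h_q(g)\in\Gamma$ with the following properties. Writing $h_t=h_t(g)$, we have $h_1\cdots h_q=g$, and for every family $(\varphi_h)_{h\in\Gamma}$ in $\fsl$,
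\begin{equation}\label{firstorder}
\sum_{t=1}^q\Ad(h_1\cdots h_{t-1})\varphi_{h_t}=(1-120\lambda)\varphi_g+\lambda\bigl(\sigma-\Ad(g)\sigma\bigr),\qquad \sigma=\sum_{h\in\Gamma}\varphi_h .
\end{equation}
\end{lemma}

\begin{proof}
Consider the directed graph with vertex set $\Gamma$ and, for all $\gamma,h\in\Gamma$, an edge $[\gamma,h]$ from $\gamma$ to $\gamma h$. On integer combinations of edges define linear maps by
\[
\partial[\gamma,h]=(\gamma h)-(\gamma),\qquad \Phi[\gamma,h]=\Ad(\gamma)\varphi_h .
\]
The group acts by $\gamma'[\gamma,h]=[\gamma'\gamma,h]$. This action commutes with $\partial$, and $\Phi(\gamma' c)=\Ad(\gamma')\Phi(c)$. Put
\[
O_\gamma=\sum_{h\in\Gamma}[\gamma,h],\qquad E=\sum_{\gamma\in\Gamma}O_\gamma,\qquad c_g=O_1-O_g-120\,[1,g].
\]
Since $\partial O_\gamma=\sum_{x\in\Gamma}(x)-120\,(\gamma)$, we have $\partial E=\partial c_g=0$. Moreover, $\Phi(E)=0$ by \eqref{sumzero}, and
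\[
\Phi(c_g)=\sigma-\Ad(g)\sigma-120\,\varphi_g .
\]

Let $\mathcal C\subset\Gamma$ be a conjugacy class of elements acting as rotations by $2\pi/5$. By Schur's lemma, $\sum_{\gamma\in\mathcal C}\Ad(\gamma)$ is the scalar
\[
\tau=\frac{|\mathcal C|}3\Bigl(1+2\cos\frac{2\pi}5\Bigr)=\frac{|\mathcal C|}{6}(1+\sqrt5).
\]
This number is irrational, so there are integers $i,j$ such that $\lambda=i\tau+j$ satisfies $|1-120\lambda|\le1/4$. Define
\[
p_g=[1,g]+i\sum_{\gamma\in\mathcal C}\gamma c_g+j\,c_g+NE,
\]
with $N$ so large that every edge has a positive coefficient in every $p_g$. Then $\partial p_g=(g)-(1)$, and $\Phi(p_g)$ is the right hand side of \eqref{firstorder}. The sum of the coefficients of $p_g$ is $q=1-120(i|\mathcal C|+j)+120^2N$, which does not depend on $g$.

Regard the coefficients of $p_g$ as multiplicities of edges. The resulting multigraph is connected and $\partial p_g=(g)-(1)$, so by Euler's theorem some walk from $1$ to $g$ uses each edge exactly as often as its multiplicity. Let $h_1,\dots,h_q$ be the second entries of its successive edges. The $t$-th edge is then $[h_1\cdots h_{t-1},h_t]$, and $\Phi(p_g)$ is also the left hand side of \eqref{firstorder}.
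\end{proof}

We fix $q$, $\lambda$ and $h_t(g)$ from now on, and treat $q$ and $\lambda$ as absolute constants. The last term in \eqref{firstorder} is the first order effect of a conjugation, and this gives the correction step.

\begin{lemma}\label{lem:step}
There are absolute constants $\varepsilon_*\in(0,1)$ and $c\ge1$ with the following property. Let $0<\varepsilon\le\varepsilon_*$, and let $F_h\in\SL$ satisfy $\|F_h-h\|\le\varepsilon$ for $h\in\Gamma$. Then there is $S\in\SL$ with $\|S-I\|\le c\varepsilon$ such that
\[
\|S^{-1}G_1\cdots G_qS-g\|\le\varepsilon/2
\]
whenever $g\in\Gamma$ and $\|G_t-F_{h_t(g)}\|\le4\varepsilon^2$ for $t=1,\dots,q$.
\end{lemma}

\begin{proof}
Write $F_h=(I+\xi_h)h$, so that $\|\xi_h\|\le\varepsilon$. From $\det(I+\xi_h)=1$ we get $\tr\xi_h=-\det\xi_h=O(\varepsilon^2)$. If $\varphi_h$ is the traceless part of $\xi_h$, then $\|\varphi_h\|\le\varepsilon+O(\varepsilon^2)$ and
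\[
G_t=(I+\varphi_{h_t})h_t+O(\varepsilon^2).
\]
Expanding the product and using \eqref{firstorder},
\[
G_1\cdots G_q=\Bigl(I+(1-120\lambda)\varphi_g+\lambda\sigma-\lambda\Ad(g)\sigma\Bigr)g+O(\varepsilon^2).
\]
Take $S=\exp(\lambda\sigma)$. Then
\[
S^{-1}G_1\cdots G_qS=\bigl(I+(1-120\lambda)\varphi_g\bigr)g+O(\varepsilon^2),
\]
and the distance from this matrix to $g$ is at most $\varepsilon/4+O(\varepsilon^2)$.
\end{proof}

\section{Bounded families of positive entropy}\label{sec:main}

\subsection{The main theorem}

For a compact set $K$ and $r>0$, let $K^r$ denote the closed $r$-neighborhood of $K$. The next theorem reduces the construction of a bounded family to an approximation problem with fixed accuracy.

\begin{theorem}\label{thm:main}
There exist an absolute constant $\eta>0$ and, for each $R\ge1$, a constant $m(R)$ with the following property. Let $\cA$ be finite, let $K$ be a compact subset of a closed disc of radius $Rr$, and let $m>m(R)$. Assume that for each $g\in\Gamma$ we are given a set $\cV_g$ of at least $e^m$ words of a common length $\ell_g\in[1,\ell]$, and that for some fixed $D\in\SL$,
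\begin{equation}\label{hyp}
\|DM_w(z)D^{-1}-g\|\le\eta,\qquad z\in K^r,\quad w\in\cV_g,\quad g\in\Gamma .
\end{equation}
Then there is an ergodic family $\mu$, bounded on $K$, whose entropy is at least $(m-m(R))/\ell$. Every segment of a sequence in its support is a subword of a concatenation of words from the sets $\cV_g$.
\end{theorem}

Iterating Lemma \ref{lem:step} with a single word for each $g$ would give boundedness, but no entropy. However, the lemma allows us to use different words for different occurrences of the same group element, provided that their matrices agree up to $O(\varepsilon^2)$. Holomorphic functions are so few that this requirement costs little. To make this precise we need two counting lemmas. The first is a version of a classical estimate of Kolmogorov and Tikhomirov \cite{KT}.

\begin{lemma}\label{lem:net}
Let $K$, $R$, $r$ be as in Theorem \ref{thm:main}, and put $r_k=r/(k+1)$. For $k\ge0$ and $0<\delta\le1/2$, the entire $2\times2$ matrix functions of norm at most $8$ on $K^{r_k}$ can be divided into at most
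\[
\exp\bigl(c_1R^2(k+2)^4\log^2(1/\delta)\bigr)
\]
classes, so that two functions of the same class differ by at most $\delta$ on $K^{r_{k+1}}$. Here $c_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $d=r_k-r_{k+1}\ge r/(k+2)^2$. Cover $K^{r_{k+1}}$ by $O(R^2(k+2)^4)$ discs of radius $d/2$ with centers in $K^{r_{k+1}}$. The concentric discs of radius $d$ lie in $K^{r_k}$, so the Taylor coefficients $f_j$ of one of our functions at a center satisfy $\|f_j\|d^j\le8$. The terms with $j\ge J$ contribute at most $\delta/4$ on the smaller disc, for a suitable $J=O(\log(1/\delta))$. Put two functions in the same class if, at every center and for every $j<J$, the entries of $f_jd^j$ fall in the same squares of a grid of mesh $\delta/20$. Such functions differ by at most $\delta$ on the smaller discs, and there are $\exp(O(\log^2(1/\delta)))$ possibilities for each center.
\end{proof}

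The second lemma is a standard fact of symbolic dynamics.

\begin{lemma}\label{lem:lang}
Let $\cL$ be an infinite set of words in a finite alphabet $\cA$, closed under passing to subwords, and let $\cL_p$ be the set of its words of length $p$. Let $X\subset\cA^\Z$ consist of the sequences all of whose segments belong to $\cL$. Then $X$ carries an ergodic measure of entropy at least $\limsup_p p^{-1}\log|\cL_p|$.
\end{lemma}

\begin{proof}
The set $X$ is closed and shift-invariant, and it is non-empty by compactness. Let $X_n$ be the set of segments of length $n$ of its elements. Again by compactness, there is $N=N(n)$ such that $uwv\in\cL$, with $|u|=|v|=N$ and $|w|=n$, implies $w\in X_n$. Cutting a long word into blocks of length $n$, we get
\[
|\cL_p|\le|\cA|^{2N+n}\,|X_n|^{p/n}.
\]
Letting $p\to\infty$ and then $n\to\infty$, we see that the topological entropy of $X$ is at least the stated upper limit. On a subshift the topological entropy is attained by an ergodic measure \cite[Ch.~8]{Walters}.
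\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $\eta=\min(\varepsilon_*,1/(4c))$, with the constants of Lemma \ref{lem:step}, and put $\varepsilon_k=2^{-k}\eta$. Conjugating all matrices by $D$, we may assume that $D=I$.

\medskip\noindent\emph{Construction of the words.}
We define inductively sets $\cV_g^k$ of \emph{words of level} $k$, and matrices $C_k(z)\in\SL$ for $z\in K^{r_k}$. The words of $\cV_g^k$ have a common length, which lies between $q^k$ and $q^k\ell$, and
\begin{equation}\label{induction}
\|C_k(z)^{-1}M_w(z)C_k(z)-g\|\le\varepsilon_k,\qquad z\in K^{r_k},\quad w\in\cV^k_g .
\end{equation}
We start with $\cV_g^0=\cV_g$ and $C_0=I$. At each step we will have $C_{k+1}=C_kS_k$ with $\|S_k-I\|\le c\varepsilon_k$, so that
\[
\|C_k^{\pm1}\|\le e^{2c\eta}\le2 .
\]
No regularity of $C_k$ in $z$ is required.

Assume that level $k$ has been constructed. By \eqref{induction}, its words satisfy $\|M_w\|\le8$ on $K^{r_k}$. Apply Lemma \ref{lem:net} with $\delta=\varepsilon_k^2$, and let $\cW^k_g$ be a most numerous class in $\cV_g^k$. Then
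\begin{equation}\label{loss}
\log|\cW_g^k|\ge\log|\cV_g^k|-c_2R^2(k+2)^6
\end{equation}
with an absolute constant $c_2$, and the matrices of any two words of $\cW_g^k$ differ by at most $\varepsilon_k^2$ on $K^{r_{k+1}}$. Let $\cV_g^{k+1}$ be the set of all concatenations
\[
w^{(1)}w^{(2)}\cdots w^{(q)},\qquad w^{(t)}\in\cW^k_{h_t(g)} .
\]
Fix one word $w_h\in\cW_h^k$ for each $h\in\Gamma$. For $z\in K^{r_{k+1}}$, Lemma \ref{lem:step} applies with $\varepsilon=\varepsilon_k$ to
\[
F_h=C_k^{-1}M_{w_h}C_k,\qquad G_t=C_k^{-1}M_{w^{(t)}}C_k .
\]
The matrix $S_k=S$ that it provides depends only on the $F_h$, and it yields \eqref{induction} at level $k+1$.

\medskip\noindent\emph{Boundedness.}
Let $z\in K$. The matrices $C_k(z)$ converge to a limit $C_\infty(z)$, with $\|C_\infty^{\pm1}\|\le2$ and
\[
\|C_k^{-1}C_\infty-I\|\le e^{2c\varepsilon_k}-1\le4c\varepsilon_k .
\]
Since the elements of $\Gamma$ are unitary, \eqref{induction} shows that every word of level $k$ satisfies
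\[
\|C_\infty^{-1}M_wC_\infty\|\le(1+4c\varepsilon_k)^2(1+\varepsilon_k)\le e^{9c\varepsilon_k}.
\]
A prefix $u$ of a word of level $k$ is a concatenation of at most $q$ words of each of the levels $k-1,k-2,\dots,0$, followed by a prefix of a word of level $0$. Therefore
\[
\|M_u(z)\|\le4\,e^{18cq\eta}\,C',
\]
where $C'$ is the maximum on $K$ of the norms of the matrices of the finitely many prefixes of words of level $0$. Let $\cL$ be the set of all subwords of words of all levels. For $w\in\cL$ we have $M_w=M_u^{-1}M_{uw}$, where $u$ and $uw$ are prefixes as above. Hence the matrices $M_w$, $w\in\cL$, are uniformly bounded on $K$.

\medskip\noindent\emph{Entropy.}
Let $m_k=\min_g\log|\cV_g^k|$. All words of $\cW_h^k$ have the same length, so different choices of $w^{(1)},\dots,w^{(q)}$ give different concatenations. By \eqref{loss}, $m_{k+1}\ge q\,(m_k-c_2R^2(k+2)^6)$, and so
\[
m_k\ge q^k\bigl(m-m(R)\bigr),\qquad\text{where}\quad m(R)=c_2R^2\sum_{j\ge0}q^{-j}(j+2)^6 .
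\]
Thus $\limsup_p p^{-1}\log|\cL_p|\ge(m-m(R))/\ell$, and Lemma \ref{lem:lang} provides the family $\mu$. \qed

\section{Schr\"odinger operators ($a_n\equiv1$)}\label{sec:schr}

In this section we identify the letter $(1,v)$ with the value $v$ of the potential.

\begin{theorem}\label{thm:schr}
Let $\cA\subset\C$ be a finite set.
\begin{enumerate}
\item[(i)] If $\cA$ lies on a horizontal line, then for every ergodic potential with values in $\cA$ that is not periodic, $Z(\mu)$ is a subset of this line of zero length.
\item[(ii)] Otherwise there exist a disc $K\subset\C$ of positive radius and an ergodic potential with values in $\cA$ that has positive entropy and is bounded on $K$. Any two elements of $\cA$ with different imaginary parts suffice as its values.
\end{enumerate}
\end{theorem}

Part (i) is Kotani's theorem \cite{Kotani89}, applied after the subtraction of a constant from the potential. For part (ii) we verify \eqref{hyp} at a single energy.

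\begin{lemma}\label{lem:dense}
Let $v\ne v'$ and $(z_0-v)^2\notin\R$. Assume that some word in $v,v'$ that contains both letters has, at $z_0$, a matrix $W$ with trace $2\cos\theta$, where $\theta/\pi$ is real and irrational. Then the matrices $M_w(z_0)$ of the words in $v,v'$ are dense in $\SL$.
\end{lemma}

\begin{proof}
Put $x=z_0-v$ and $d=v'-v$. The two letters have the matrices
\[
P=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad P'=\begin{pmatrix}x-d&-1\\1&0\end{pmatrix}.
\]
Let $G$ be the closed semigroup that they generate. The positive powers of $W$ are dense in a circle subgroup, so $G$ contains this subgroup and, in particular, $W^{-1}$. Writing $W=W_1PW_2$, we find $P^{-1}=W_2W^{-1}W_1\in G$, and likewise $P'^{-1}\in G$. Hence $G$ is a closed subgroup of $\SL$. Its Lie algebra $\mathfrak g$ is a non-zero real subalgebra of $\fsl$, invariant under $\Ad(G)$.

Let
\[
\mathsf e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \mathsf f=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad \mathsf h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
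\]
and consider the real subspace $\Lambda=\{s\in\C:s\mathsf e\in\mathfrak g\}$. We have $P'P^{-1}=I-d\,\mathsf e\in G$. The operator $\Ad(I-d\,\mathsf e)-1$ is nilpotent, preserves $\mathfrak g$, and has kernel $\C\mathsf e$; therefore $\Lambda\ne\{0\}$. A computation gives
\[
\Ad(P)\mathsf f=-\mathsf e,\qquad \Ad(P)\mathsf e=x^2\mathsf e-x\mathsf h-\mathsf f .
\]
By the first identity, $s\mathsf f\in\mathfrak g$ for $s\in\Lambda$. For such $s$ the algebra $\mathfrak g$ then contains
\[
[[s\mathsf e,s\mathsf f],s\mathsf e]=2s^3\mathsf e\qquad\text{and}\qquad[\Ad(P)(s\mathsf e)+s\mathsf f,\,s\mathsf e]=-2s^2x\,\mathsf e .
\]
If $\Lambda$ were a line $\R s$, both $s^2$ and $sx$ would be real, and so would $x^2$. This is excluded, so $\Lambda=\C$. Consequently $\mathfrak g$ contains $\C\mathsf e$ and $\C\mathsf f$, which generate $\fsl$, and $G=\SL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schr}(ii)]
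Choose $v,v'\in\cA$ with $d=v'-v\notin\R$. In the variable $x=z-v$, the trace of the matrix of the word $vvv'$ is
\[
\Delta(x)=x^3-3x-d(x^2-1).
\]
For real $t$,
\[
\operatorname{Im}\Delta(t)=(1-t^2)\operatorname{Im}d,\qquad \operatorname{Im}\Delta(it)=-t^3-3t+(1+t^2)\operatorname{Im}d .
\]
So $\Delta$ is real at only finitely many points of the two axes. We can therefore choose an irrational $\theta/\pi$ and a root $x$ of $\Delta(x)=2\cos\theta$ with $x^2\notin\R$. Lemma \ref{lem:dense} applies at $z_0=v+x$.

Fix $m>m(1)$ and an integer $j$ with $2^j\ge e^m$. By density, there are words $u,u'$ whose matrices at $z_0$ do not commute and are as close to $I$ as we wish. The words $uu'$ and $u'u$ are then different and have the same length. There are also words $w_g$ with $M_{w_g}(z_0)$ as close to $g$ as we wish. Let $\cV_g$ consist of the $2^j$ words
\[
y_1\cdots y_j\,w_g,\qquad y_1,\dots,y_j\in\{uu',u'u\}.
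\]
If the approximations are good enough, $\|M_w(z_0)-g\|\le\eta/2$ for all $w\in\cV_g$ and $g\in\Gamma$. By continuity, \eqref{hyp} holds with $D=I$ on some disc $|z-z_0|\le2r$. It remains to apply Theorem \ref{thm:main} to $K=\{|z-z_0|\le r\}$, with $R=1$.
\end{proof}

\begin{remark}
Subtracting $z_0$ from the potential moves the center of the disc to the origin. Hence Kotani's theorem fails for complex potentials even if only real energies are considered. The proof also shows that the disc can be centered at any point $z_0$ satisfying the hypotheses of Lemma \ref{lem:dense}.
\end{remark}

\section{General Jacobi operators}\label{sec:jacobi}

When the coefficients $a_n$ may vary, the set $K$ can be prescribed in advance, and the bound of Proposition \ref{prop:cap} turns out to be sharp for every shape.

\begin{theorem}\label{thm:jacobi}
Let $K\subset\C$ be a non-empty compact set.
\begin{enumerate}
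\item[(i)] For every $\alpha>\cp(K)$ there is an ergodic family $\mu$ with $\alpha(\mu)=\alpha$ that is bounded on $K$. For $\alpha<\cp(K)$, no ergodic family with $\alpha(\mu)=\alpha$ satisfies $K\subset Z(\mu)$.
\item[(ii)] If $\C\setminus K$ is connected and $U\supset K$ is open, then there is an ergodic family $\mu$ that is bounded on $K$ and satisfies $K\subset Z(\mu)\subset U$.
\end{enumerate}
In both parts the family can be chosen over a finite alphabet and with arbitrarily large entropy.
\end{theorem}

For a number or a polynomial $Q$, and for $\delta>0$, we write
\[
Y(Q)=\begin{pmatrix}Q&-1\\1&0\end{pmatrix},\qquad D_\delta=\diag(\delta^{1/2},\delta^{-1/2}).
\]
In the language of continued fractions, the following lemma splits a partial quotient of high degree into linear ones.

\begin{lemma}\label{lem:euclid}
Let $Q$ be a monic polynomial of degree $n\ge2$ with simple zeros, and let $\varepsilon>0$. For every sufficiently small $\delta>0$ there are infinitely many words $w=(a_1,b_1)\cdots(a_n,b_n)$ such that $a_1\cdots a_n=1$ and
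\[
D_\delta M_wD_\delta^{-1}=Y(Q)+\Theta_w .
\]
Here $\Theta_w$ is a matrix polynomial of degree at most $n-1$, its upper left entry is zero, and the coefficients of its entries are less than $\varepsilon$ in modulus.
\end{lemma}

\begin{proof}
By induction on $n$, the first row of $M_w$ is $(Q_n,-Q_{n-1})/(a_1\cdots a_n)$, where
\begin{equation}\label{rec}
Q_k=(z-b_k)Q_{k-1}-a_k^2Q_{k-2},\qquad Q_0=1,\quad Q_{-1}=0 .
\end{equation}
The entries of the second row have degree at most $n-1$. Note that $a_1$ does not affect the polynomials $Q_k$.

Let $P$ be monic of degree $n-1$. The pair $(Q,P)$ has the form $(Q_n,Q_{n-1})$, with all $a_k\neq0$, when each step of the Euclidean algorithm lowers the degree by exactly one and the algorithm ends with a non-zero constant. By the classical theory of $J$-fractions \cite{Wall}, this happens if the Hankel determinants of orders $1,\dots,n$ of the expansion of $P/Q$ at infinity are non-zero. Write $P/Q=\sum_j\rho_j/(z-x_j)$; the residues are arbitrary numbers with $\sum\rho_j=1$. The determinant of order $k$ equals
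\[
\sum_{|J|=k}\ \prod_{j\in J}\rho_j\prod_{i,j\in J,\ i<j}(x_i-x_j)^2 ,
\]
and it is non-zero when exactly $k$ residues are non-zero. Hence the admissible polynomials $P$ contain an open dense subset of the monic polynomials of degree $n-1$.

In particular, for each $\delta$ there are infinitely many admissible $P=p+1/\delta$ in which $p$ is monic with coefficients of modulus at most $1$. For each of them take $b_1,\dots,b_n$ and $a_2,\dots,a_n$ from \eqref{rec}, and put $a_1=1/(a_2\cdots a_n)$. Then
\[
D_\delta M_wD_\delta^{-1}=\begin{pmatrix}Q&-(1+\delta p)\\ V&-V_1\end{pmatrix},\qquad (1+\delta p)V-QV_1=1,
\]
with polynomials $V,V_1$ of degree at most $n-1$. Thus $V$ is the inverse of $1+\delta p$ in the finite-dimensional algebra $\C[z]/(Q)$. As $\delta\to0$, the coefficients of $V-1$ tend to zero uniformly in $p$, and so do those of $V_1=((1+\delta p)V-1)/Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jacobi}]
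The second assertion of (i) is Proposition \ref{prop:cap}. For the others we use two classical facts \cite[\S5.5]{Ransford}. If $\cp(K)<\alpha$, there is a monic polynomial $T_0$ of some degree $\nu\ge1$ with $\max_K|T_0|<\alpha^\nu$. In the situation of (ii), Hilbert's lemniscate theorem provides a monic $T_0$ of degree $\nu\geq1$ and a number $\alpha>0$ with
\[
\max_K|T_0|<\alpha^\nu<\inf_{\C\setminus U}|T_0| .
\]
Multiplying $a_n$, $b_n$ and $z$ by the same positive number conjugates \eqref{defB} by a constant diagonal matrix, so we may assume $\alpha=1$. It is thus enough to prove the following. \emph{If $T_0$ is monic, $|T_0|<1$ on $K$, and $s>1$, then there is a family over a finite alphabet, of arbitrarily large entropy, that is bounded on $K$ and satisfies $\alpha(\mu)=1$ and $Z(\mu)\subset\{|T_0|<s\}$.}

Fix $r>0$ such that $|T_0|<1$ on $K^r$, and $R\ge1$ such that $K$ lies in a disc of radius $Rr$. We have $Y(0)^2=-I$, while $-Y(t)Y(0)$ and $-Y(0)Y(t)$ run through the upper and lower unipotent matrices as $t$ runs through $\C$. Hence every $g\in\Gamma$ is a non-empty product of matrices $Y(t)$. Fix such a factorization for each $g$, and let $\mathcal T$ be the finite set of numbers $t$ that occur. Choose $\eta'>0$ so small that replacing each factor by a matrix at distance at most $\eta'$ changes each of these products by at most $\eta$.

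Let $T=T_0^j+t_0$, with $j\ge2$ large and $t_0$ a small constant, and put $n=\deg T$. We can arrange that the polynomials $T+t$, $t\in\mathcal T$, have simple zeros, and that
\[
|T|\le\eta'/2\ \text{ on }K^r,\qquad |T+t|\ge10\ \text{ on }\{|T_0|\ge s\}.
\]
On the last set the ratios $(1+|z|)^{n-1}/|T+t|$ are bounded. Apply Lemma \ref{lem:euclid} to the polynomials $Q=T+t$, with a small $\varepsilon$ and a common $\delta$. For each $t\in\mathcal T$ we obtain infinitely many words of length $n$, which we call \emph{$t$-blocks}, whose matrices $N=D_\delta M_wD_\delta^{-1}$ have two properties:
\begin{enumerate}
\item[(a)] $\|N(z)-Y(t)\|\le\eta'$ on $K^r$;
\item[(b)] on $\{|T_0|\ge s\}$, the upper left entry $Q$ satisfies $|Q|\ge10$, and the other entries have modulus at most $1+|Q|/10\le|Q|/5$.
\end{enumerate}

Given $m>m(R)$, select finitely many, but at least $e^m$, $t$-blocks for each $t$. Let $\cV_g$ be the set of concatenations of selected blocks that follow the factorization of $g$. By (a), condition \eqref{hyp} holds with $D=D_\delta$. The lengths of these words do not depend on $m$, so Theorem \ref{thm:main} gives a family $\mu$ that is bounded on $K$ and has entropy as large as we wish.

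A segment of length $p$ of a sequence in the support of $\mu$ consists of at least $p/n-2$ complete blocks and two pieces of blocks. The product of the $a_k$ over a block is $1$, so $\alpha(\mu)=1$. Finally, let $|T_0(z)|\ge s$. By (b), the matrix $N(z)$ of each block preserves the cone $\{|y|\le|x|\}$ and multiplies $|x|$ there by at least $4|Q|/5\ge8$. Therefore $L(z)\ge(\log8)/n>0$.
\end{proof}

\begin{remark}
Some hypothesis on the complement is needed in (ii): by the maximum principle, $Z(\mu)$ contains the bounded components of $\C\setminus K$ whenever it contains $K$. Also, changing the signs of the $a_n$ replaces $H_\omega$ by a unitarily equivalent operator. These signs carry entropy at most $\log2$, so they do not account for the randomness in Theorem \ref{thm:jacobi}.
\end{remark}

\begin{remark}\label{rem:open}
For Schr\"odinger operators $\alpha(\mu)=1$, and Proposition \ref{prop:cap} shows that a disc contained in $Z(\mu)$ has radius at most $1$. Theorem \ref{thm:schr} produces small discs only. We do not know whether every compact set of capacity less than $1$ lies in $Z(\mu)$ for some bounded complex potential. By Theorem \ref{thm:main}, it would suffice to verify \eqref{hyp} on a neighborhood of the set, with sufficiently many words in which $a_n\equiv1$. The case $\cp(K)=\alpha$ in Theorem \ref{thm:jacobi} is also left undecided.
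\end{remark}

\end{document}
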